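\documentclass[11pt,oneside]{amsart}
\usepackage[textwidth=14.5cm,textheight=23cm,centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\dif}{\,\mathrm{d}}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\begin{document}
\title[Dimension-free jump inequalities]{A direct martingale approach to\\ dimension-free jump inequalities}
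\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mirek, Stein, and Zorin-Kranich that the dyadic averages over a symmetric convex body satisfy the jump inequality on $L^p(\RR^d)$, $1<p<\infty$, with a constant depending only on $p$.
Burkholder's inequalities for an explicit finite martingale take the place of the Poisson semigroup, its Littlewood--Paley theory, the interpolation theory of jump spaces, and the bootstrap.
The proof also allows the supremum over the size of the jumps to be taken inside the $L^p$ norm.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Jump inequalities limit the number of times that a family of averages can move by a given amount.
They were found for martingales by Pisier and Xu \cite{PX88} and Bourgain \cite{Bou89}, and for many convolution operators by Jones, Seeger, and Wright \cite{JSW08}.
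Mirek, Stein, and Zorin-Kranich \cite{MSZ20b} showed that for dyadic averages over symmetric convex bodies they hold uniformly in the body and the dimension.
Our goal is a simpler proof of that theorem.

Let $\II\subset\ZZ$ and $a:\II\to\CC$.
For $\lambda>0$ the \emph{$\lambda$-jump counting function} $N_\lambda(a)=N_\lambda(a_k:k\in\II)$ is the supremum of those $J\ge0$ for which there are $k_0<\dots<k_J$ in $\II$ with $\abs{a_{k_j}-a_{k_{j-1}}}\ge\lambda$ for $1\le j\le J$.
The \emph{jump quasi-seminorm} of a sequence of measurable functions is
\begin{equation}
\label{eq:def-J}
J^p_2((f_k)_{k\in\II}):=\sup_{\lambda>0}\norm[\big]{\lambda N_\lambda(f_k:k\in\II)^{1/2}}_{L^p}.
\end{equation}
We will need to take averages, and for this reason we work with the larger quantity
\begin{equation}
\label{eq:def-W}
W(a)=W(a_k:k\in\II):=\sup_{J\ge1}\ \sup_{\substack{k_0<\dots<k_J\\ k_j\in\II}}\ J^{-1/2}\sum_{j=1}^J\abs{a_{k_j}-a_{k_{j-1}}}.
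\end{equation}
Being a supremum of seminorms, $W$ is a seminorm.
The definitions and the Cauchy--Schwarz inequality give
\begin{equation}
\label{eq:W-basic}
\sup_{\lambda>0}\lambda N_\lambda(a)^{1/2}\le W(a)\le 2\Big(\sum_{k\in\II}\abs{a_k}^2\Big)^{1/2}.
\end{equation}

The argument has three steps.
\begin{enumerate}
\item Martingales satisfy $L^p$ estimates for $W$, see Lemma~\ref{lem:martingale}.
\item For arbitrary symmetric probability measures $\sigma_i$, the convolutions of a function with the products $\frac{\delta_0+\sigma_1}{2}*\dots*\frac{\delta_0+\sigma_k}{2}$ are averages of a reversed martingale.
They inherit from it an estimate for $W$ and a square function estimate, see Lemma~\ref{lem:products}.
\item We compare the given averages with such products.
The error has an approximation whose $L^p$ norm is $O(j)$, by the second step, and whose accuracy on $L^2$ is $O(2^{-j/2})$.
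Interpolation and summation in $j$ finish the proof, see Theorem~\ref{thm:abstract}.
\end{enumerate}

The notation $A\lesssim B$ means that $A\le CB$ with a constant $C$ depending only on $p$.
Any further dependence is shown by a subscript.

\subsection{Applications to dimension-free estimates}
By a symmetric convex body we mean a bounded, open, convex set $G\subset\RR^d$ with $G=-G\neq\emptyset$.
The associated averages are
\[
\calA^G_tf(x):=\frac1{\abs{G}}\int_Gf(x-ty)\dif y,\qquad t>0.
\]
Dimension-free maximal estimates for general $G$ are due to Bourgain \cite{Bou86a,Bou86b} and Carbery \cite{Car86}.
Estimates for $r$-variations with $r>2$ were obtained by Bourgain, Mirek, Stein, and Wr\'obel \cite{BMSW18}.
The following result concerns the endpoint $r=2$.

\begin{theorem}
\label{thm:body}
Let $1<p<\infty$.
For every $d\ge1$, every symmetric convex body $G\subset\RR^d$, and every $f\in L^p(\RR^d)$,
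\begin{equation}
\label{eq:body-W}
\norm[\big]{W(\calA^G_{2^k}f:k\in\ZZ)}_{L^p}\lesssim\norm{f}_{L^p}.
\end{equation}
Consequently,
\begin{equation}
\label{eq:body-J}
J^p_2((\calA^G_{2^k}f)_{k\in\ZZ})
\le\norm[\Big]{\sup_{\lambda>0}\lambda N_\lambda(\calA^G_{2^k}f:k\in\ZZ)^{1/2}}_{L^p}
\lesssim\norm{f}_{L^p}.
\end{equation}
The implicit constants depend on $p$ alone.
\end{theorem}

The bound for $J^p_2$ in \eqref{eq:body-J} is the main result of \cite{MSZ20b} (Theorem~1.9 in the arXiv version).
As explained there, it combines with the short variation estimates of \cite{BMSW18} to give jump inequalities over all $t>0$, for $3/2<p<4$ in general and for $1<p<\infty$ in the case of $\ell^q$ balls.
We do not revisit the short variations, nor the operators of Radon type studied in \cite{MSZ20b}.
We have not found the estimate with the supremum inside the norm in the literature.

The same proof covers the lacunary estimate of \cite{MSZ20b} for discrete cubes.
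Let $\bfA_Nf(x)$ be the mean of $f$ over $x+([-N,N]^d\cap\ZZ^d)$.

\begin{theorem}
\label{thm:discrete}
Let $1<p<\infty$.
For every $d\ge1$ and every $f\in\ell^p(\ZZ^d)$,
\[
J^p_2((\bfA_{2^k}f)_{k\ge0})\le\norm[\big]{W(\bfA_{2^k}f:k\ge0)}_{\ell^p}\lesssim\norm{f}_{\ell^p}.
\]
\end{theorem}

\subsection{Relation to earlier arguments}
The only earlier proof of the bound for $J^p_2$ in \eqref{eq:body-J} known to us is that of \cite{MSZ20b}.
It puts $G$ in isotropic position and compares $\calA^G_{2^k}$ with the Poisson semigroup.
The jump inequality for the semigroup is imported from \cite{MSZ20a}, where it is derived from the martingale case by means of Rota's dilation theorem \cite{Rot62} and a description of $J^p_2$ as a real interpolation space.
The error is estimated with Stein's maximal and Littlewood--Paley theorems for semigroups \cite{Ste70} and a bootstrap between maximal, vector-valued, and square function inequalities, which goes back to \cite{NSW78,DR86}.

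We keep from that proof the idea of comparing with a model family through a square function, and Bourgain's Fourier estimates \cite{Bou86a}.
The latter are proved in Appendix~\ref{sec:fourier} in a form that needs no special position of $G$.
The results quoted in our proof of Theorem~\ref{thm:body} are Burkholder's inequalities \eqref{eq:burkholder}, Brunn's theorem on sections of convex bodies, and the theorems of Plancherel, Marcinkiewicz, and Riesz--Thorin.

Several devices used below have precedents.
The seminorm $W$ is modeled on the usual norm of weak $\ell^2$.
The splitting of a martingale in Lemma~\ref{lem:martingale} is the stopping time decomposition of \cite{PX88}, see also \cite{MSZ20a}.
We estimate it path by path, in the spirit of \cite{BS15,Zor20}.
Lemma~\ref{lem:products} is an explicit variant of Rota's construction, and weighting the steps of a random walk by a bounded density is an idea of Ba\~nuelos and Bogdan \cite{BB07}, who work with L\'evy processes.
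Products of averaging operators indexed by coordinates, instead of scales, are handled by related means in \cite{Bou14}, following Pisier \cite{Pis82}, and in \cite{MNSW26}.
Finally, it is common practice to play a polynomial loss on $L^p$ against an exponential gain on $L^2$, and to separate scales in order to bring in martingales; for the latter see e.g.\ \cite{NT10}.

\section{A martingale approach to jump inequalities}
\label{sec:abstract}

\subsection{Preliminaries}
\label{sec:prelim}
Let $(X,\calB,\frakm)$ be a measure space, and let $\calG_0\subset\dots\subset\calG_n\subset\calB$ be $\sigma$-algebras on which $\frakm$ is $\sigma$-finite.
For $1<p<\infty$ and $F\in L^p(X)$ write
\[
F_k:=\EE(F\mid\calG_k),\qquad D_k:=F_k-F_{k-1},\qquad S:=\Big(\sum_{k=1}^n\abs{D_k}^2\Big)^{1/2}.
\]
Burkholder's inequalities \cite{Bur66} state that
\begin{equation}
\label{eq:burkholder}
\norm{S}_{L^p}\lesssim\norm{F}_{L^p}
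\qquad\text{and}\qquad
\norm[\Big]{\sum_{k=1}^nv_{k-1}D_k}_{L^p}\lesssim\norm{F}_{L^p}
\end{equation}
whenever each $v_k$ is $\calG_k$-measurable and $\abs{v_k}\le1$.
They are usually formulated on probability spaces.
The present form follows by partitioning $X$ into sets of finite measure from $\calG_0$.

Let $\GG$ be $\RR^d$ or $\ZZ^d$, and write $\widehat\sigma(\xi):=\int e^{-2\pi i\xi\cdot y}\dif\sigma(y)$ for $\xi$ in the dual group.
A measure on $\GG$ is \emph{symmetric} if it is invariant under $y\mapsto-y$.
Given finitely many symmetric probability measures $\sigma_i$, $i\in I$, we denote by
\[
\Pi=\Pi(\sigma_i:i\in I)
\]
the convolution product of the measures $(\delta_0+\sigma_i)/2$, the empty product being $\delta_0$.
This is again a symmetric probability measure.
Its Fourier transform is the product of the numbers $(1+\widehat\sigma_i)/2\in[0,1]$, and hence
\begin{equation}
\label{eq:product-symbol}
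0\le1-\widehat\Pi\le\min\Big\{1,\ \frac12\sum_{i\in I}(1-\widehat\sigma_i)\Big\}.
\end{equation}

\subsection{Preparatory estimates}
We first estimate $W$ for martingales, and then pass to the products $\Pi$ by averaging.

\begin{lemma}
\label{lem:martingale}
With the notation of Section~\ref{sec:prelim}, for $1<p<\infty$ and $F\in L^p(X)$,
\[
\norm[\big]{W(F_k:0\le k\le n)}_{L^p}\lesssim\norm{F}_{L^p}.
\]
\end{lemma}

\begin{proof}
We may take $F$ real.
For $\lambda>0$ we accumulate the differences $D_k$ and start afresh whenever the total reaches size $\lambda$.
That is, we put $b_0:=0$ and
\[
(b_k,c_k):=
\begin{cases}
(b_{k-1}+D_k,\,0)&\text{if }\abs{b_{k-1}+D_k}<\lambda,\\
(0,\,b_{k-1}+D_k)&\text{otherwise}.
\end{cases}
\]
Then $F_k=F_0+b_k+(c_1+\dots+c_k)$, the function $b_k$ is $\calG_k$-measurable, and $\abs{b_k}<\lambda$.
In particular, \eqref{eq:burkholder} applies to
$H_\lambda:=\sum_{k=1}^n\lambda^{-1}b_{k-1}D_k$.
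In both cases of the definition,
\[
\lambda\abs{c_k}\le c_k^2=(b_{k-1}+D_k)^2-b_k^2=D_k^2+2b_{k-1}D_k+(b_{k-1}^2-b_k^2).
\]
Summing in $k$ gives $\sum_k\abs{c_k}\le\lambda^{-1}S^2+2\abs{H_\lambda}$.
Thus, for all $k_0<\dots<k_J$,
\begin{equation}
\label{eq:pathwise}
\sum_{j=1}^J\abs{F_{k_j}-F_{k_{j-1}}}\le2J\lambda+\lambda^{-1}S^2+2\abs{H_\lambda}.
\end{equation}

Fix $u>0$, and consider a point of $X$ at which $S\le u$ and $\abs{H_{2^{-l}u}}\le2^lu$ for all integers $l\ge0$.
Given $J\ge1$, choose $l$ with $2^l\le J^{1/2}<2^{l+1}$ and take $\lambda=2^{-l}u$.
The right-hand side of \eqref{eq:pathwise} is then at most $(4+1+2)J^{1/2}u$.
So $W(F_k:0\le k\le n)\le7u$ at this point.
By Chebyshev's inequality and \eqref{eq:burkholder},
\begin{align*}
\frakm\{W(F_k:0\le k\le n)>7u\}
&\le\frakm\{S>u\}+\sum_{l\ge0}\frakm\{\abs{H_{2^{-l}u}}>2^lu\}\\
&\lesssim\Big(1+\sum_{l\ge0}2^{-lp}\Big)u^{-p}\norm{F}_{L^p}^p.
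\end{align*}
The sublinear operator $F\mapsto W(F_k:0\le k\le n)$ is therefore of weak type $(p,p)$ for every $1<p<\infty$, and the Marcinkiewicz theorem gives the claim.
\end{proof}

\begin{lemma}
\label{lem:products}
Let $\sigma_1,\dots,\sigma_n$ be symmetric probability measures on $\GG$, and put $\Pi_k:=\Pi(\sigma_i:1\le i\le k)$.
Then for $1<p<\infty$ and $f\in L^p(\GG)$,
\begin{equation}
\label{eq:products-W}
\norm[\big]{W(\Pi_k*f:0\le k\le n)}_{L^p}\lesssim\norm{f}_{L^p}.
\end{equation}
If $\rho_1,\dots,\rho_n$ are signed measures with $\abs{\rho_k}\le\sigma_k$ and $\rho_k(\GG)=0$, then also
\begin{equation}
\label{eq:products-square}
\norm[\Big]{\Big(\sum_{k=1}^n\abs{\rho_k*\Pi_{k-1}*f}^2\Big)^{1/2}}_{L^p}\lesssim\norm{f}_{L^p}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma:=\sigma_1\otimes\dots\otimes\sigma_n$, and equip $X:=\GG\times\GG^n$ with the product of Haar measure and $\sigma$.
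The maps
\[
\tau_i(x,y):=(x-y_i,\ y_1,\dots,y_{i-1},-y_i,y_{i+1},\dots,y_n),\qquad1\le i\le n,
\]
are commuting involutions of $X$.
They preserve the measure because each $\sigma_i$ is symmetric.
Let $\calG_k$ consist of the Borel sets invariant under the finite group generated by $\tau_1,\dots,\tau_k$.
The measure is $\sigma$-finite on $\calG_k$, and conditional expectation onto $\calG_k$ is the average over this group.
For $F(x,y):=f(x)$ we obtain
\begin{equation}
\label{eq:explicit}
F_k(x,y)=2^{-k}\sum_{I\subset\{1,\dots,k\}}f\Big(x-\sum_{i\in I}y_i\Big).
\end{equation}
Here the $\sigma$-algebras decrease.
Since $W$ and $S$ are unchanged when the order of the indices is reversed, Lemma~\ref{lem:martingale} and the first inequality in \eqref{eq:burkholder} still apply.
Note that $\norm{F}_{L^p(X)}=\norm{f}_{L^p(\GG)}$.

Integrating \eqref{eq:explicit} in $y$ gives
\begin{equation}
\label{eq:average}
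\Pi_k*f(x)=\int F_k(x,y)\dif\sigma(y).
\end{equation}
As $W$ is a seminorm, it follows that
\[
W(\Pi_k*f(x):0\le k\le n)\le\int W(F_k(x,y):0\le k\le n)\dif\sigma(y).
\]
Jensen's inequality and Lemma~\ref{lem:martingale} now yield \eqref{eq:products-W}.

Next, write $\rho_k=h_k\sigma_k$ with $\abs{h_k}\le1$.
By \eqref{eq:explicit}, the function $F_{k-1}(x,y)$ does not depend on $y_k$, and
\[
2D_k(x,y)=F_{k-1}(x-y_k,y)-F_{k-1}(x,y).
\]
We multiply by $h_k(y_k)$ and integrate in $y$.
The last term contributes nothing because $\rho_k(\GG)=0$, so \eqref{eq:average} gives
\[
\rho_k*\Pi_{k-1}*f(x)=2\int h_k(y_k)D_k(x,y)\dif\sigma(y).
\]
By Minkowski's inequality, the square function in \eqref{eq:products-square} is at most $2\int S(x,y)\dif\sigma(y)$.
It remains to use Jensen's inequality and \eqref{eq:burkholder}.
\end{proof}

\subsection{Long jumps for convolution operators}
So far nothing was assumed about Fourier transforms.
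We now ask that, at each frequency, $\widehat\mu_k$ pass from $1$ to $0$ at a geometric rate.
The scale at which this happens may depend on the frequency in an arbitrary way.

\begin{theorem}
\label{thm:abstract}
Let $\mu_1,\dots,\mu_n$ be symmetric probability measures on $\GG$ and let $K\ge1$.
Suppose that for every frequency $\xi\ne0$ there is a number $q(\xi)>0$ such that, with $t_k:=2^kq(\xi)$,
\begin{equation}
\label{eq:hypothesis}
\abs{1-\widehat\mu_k(\xi)}\le Kt_k
\quad\text{and}\quad
\abs{\widehat\mu_k(\xi)}\le Kt_k^{-1},
\qquad1\le k\le n.
\end{equation}
Then for $1<p<\infty$ and $f\in L^p(\GG)$,
\[
\norm[\big]{W(\mu_k*f:1\le k\le n)}_{L^p}\lesssim_K\norm{f}_{L^p}.
\]
\end{theorem}

\begin{proof}
Put
\[
\nu_k:=\Pi(\mu_i:1\le i\le k),\qquad
\sigma_k:=\frac{\mu_k+\nu_k}2,\qquad
\rho_k:=\frac{\mu_k-\nu_k}2.
\]
Then $\sigma_k$ is a symmetric probability measure, $\abs{\rho_k}\le\sigma_k$, and $\rho_k(\GG)=0$.
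We have $\mu_k=\nu_k+2\rho_k$, and the measures $\nu_k$ satisfy the desired estimate by \eqref{eq:products-W}.
In view of \eqref{eq:W-basic}, it suffices to prove
\begin{equation}
\label{eq:goal}
\norm[\big]{(\rho_k*f)_{k=1}^n}_{L^p(\ell^2)}\lesssim_K\norm{f}_{L^p}.
\end{equation}

We first check that, for $\xi\neq0$,
\begin{equation}
\label{eq:symbols}
1-\widehat\sigma_k\le Kt_k
\qquad\text{and}\qquad
\abs{\widehat\rho_k}\lesssim_K\min\{1,t_k^{-1}\}.
\end{equation}
Since $\abs{1-\widehat\mu_k}\le2\le K2^k$, the hypothesis \eqref{eq:hypothesis} remains true with $\min\{q,1\}$ in place of $q$.
We make this replacement, so that $t_0\le1$.
By \eqref{eq:product-symbol} we have $1-\widehat\nu_k\le\frac K2\sum_{i\le k}t_i\le Kt_k$, which gives the first bound.
The second is trivial if $t_k\le1$.
Otherwise let $l\in\{0,\dots,k-1\}$ be the last index with $t_l\le1$.
Then $\sum_{i>l}t_i^{-1}\le2$, so
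\[
0\le\widehat\nu_k\le\prod_{l<i\le k}\frac{1+Kt_i^{-1}}2\le e^{2K}2^{l-k}\le e^{2K}t_k^{-1},
\]
and \eqref{eq:symbols} follows.

For $1\le j\le n$ define
\[
\Pi_{k,j}:=\Pi(\sigma_i:1\le i<k,\ i\equiv k\bmod j),
\qquad
T_jf:=(\rho_k*\Pi_{k,j}*f)_{k=1}^n.
\]
When $j=n$ all these products are empty, so $T_nf$ is the sequence in \eqref{eq:goal}.
Applying \eqref{eq:products-square} separately to each residue class of $k$ modulo $j$, we get
\begin{equation}
\label{eq:loss}
\norm{T_jf}_{L^r(\ell^2)}\lesssim_r j\norm{f}_{L^r},\qquad1<r<\infty.
\end{equation}
On the other hand, \eqref{eq:product-symbol} and \eqref{eq:symbols} give
\[
(1-\widehat\Pi_{k,j})^2\le1-\widehat\Pi_{k,j}\le\frac K2\sum_{i\le k-j}t_i\le K2^{-j}t_k,
\]
and therefore
\[
\sum_{k=1}^n\abs{\widehat\rho_k}^2(1-\widehat\Pi_{k,j})^2
\lesssim_K2^{-j}\sum_{k\in\ZZ}\min\{t_k,t_k^{-1}\}\le4\cdot2^{-j}.
\]
By Plancherel's theorem,
\begin{equation}
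\label{eq:gain}
\norm{T_nf-T_jf}_{L^2(\ell^2)}\lesssim_K2^{-j/2}\norm{f}_{L^2}.
\end{equation}

Choose $r\in(1,\infty)$ and $\theta\in(0,1)$, depending only on $p$, with $\frac1p=\frac{1-\theta}r+\frac\theta2$.
By \eqref{eq:loss}, \eqref{eq:gain}, and the Riesz--Thorin theorem for $\ell^2$-valued linear operators,
\[
\norm{(T_{j+1}-T_j)f}_{L^p(\ell^2)}\lesssim_K j\,2^{-\theta j/2}\norm{f}_{L^p},\qquad1\le j<n.
\]
These bounds are summable in $j$, and $T_1$ is bounded by \eqref{eq:loss}.
Since $T_n=T_1+\sum_{j=1}^{n-1}(T_{j+1}-T_j)$, this proves \eqref{eq:goal}.
\end{proof}

\section{Applications}
\label{sec:applications}

\subsection{Convex bodies in the continuous setting}
The hypothesis of Theorem~\ref{thm:abstract} is supplied here by Lemma~\ref{lem:fourier}.

\begin{proof}[Proof of Theorem~\ref{thm:body}]
Fix an integer $N\ge1$.
For $1\le k\le2N$ let $\mu_k$ be the uniform probability measure on $2^{k-N}G$, so that $\mu_k*f=\calA^G_{2^{k-N}}f$.
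By Lemma~\ref{lem:fourier}, condition \eqref{eq:hypothesis} holds with $K=1$ and $q=2^{-N}q_G$.
Theorem~\ref{thm:abstract} gives
\[
\norm[\big]{W(\calA^G_{2^k}f:-N<k\le N)}_{L^p}\lesssim\norm{f}_{L^p}.
\]
Letting $N\to\infty$ we obtain \eqref{eq:body-W} by monotone convergence, and then \eqref{eq:body-J} by \eqref{eq:W-basic}.
\end{proof}

\subsection{Cubes in the discrete setting}
Let $m_N$ be the Fourier multiplier of $\bfA_N$.
It is shown in \cite{BMSW19} that, with an absolute constant $C\geq 1$,
\begin{equation}
\label{eq:discrete-symbols}
\abs{1-m_N(\xi)}\le CN\abs{\xi}
\qquad\text{and}\qquad
\abs{m_N(\xi)}\le C(N\abs{\xi})^{-1}
\end{equation}
for all integers $N\ge1$ and all non-zero $\xi\in[-1/2,1/2)^d$.

\begin{proof}[Proof of Theorem~\ref{thm:discrete}]
For $1\le k\le n$ let $\mu_k$ be the convolution kernel of $\bfA_{2^{k-1}}$.
By \eqref{eq:discrete-symbols}, Theorem~\ref{thm:abstract} applies with $K=C$ and $q(\xi)=\abs{\xi}/2$.
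We let $n\to\infty$ and use \eqref{eq:W-basic} as before.
\end{proof}

\appendix

\section{Fourier transforms of convex bodies}
\label{sec:fourier}
The following estimates, and their proof by means of parallel sections, are essentially Bourgain's.
We include the argument so that the proof of Theorem~\ref{thm:body} can be read on its own.

\begin{lemma}[{cf.\ \cite{Bou86a}}]
\label{lem:fourier}
Let $\mu$ be the uniform probability measure on a symmetric convex body $G\subset\RR^d$.
For every $\xi\ne0$ there is $q_G(\xi)>0$ such that
\[
\abs{1-\widehat\mu(t\xi)}\le t\,q_G(\xi)
\quad\text{and}\quad
\abs{\widehat\mu(t\xi)}\le(t\,q_G(\xi))^{-1}
\qquad\text{for all }t>0.
\]
\end{lemma}

\begin{proof}
The image of $\mu$ under $y\mapsto\xi\cdot y$ has the even, compactly supported density
\[
\phi(s):=\frac{\operatorname{vol}_{d-1}\{y\in G:\xi\cdot y=s\}}{\abs{\xi}\,\abs{G}},
\]
and $\widehat\mu(t\xi)=\int e^{-2\pi its}\phi(s)\dif s$.
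For $d\ge2$, Brunn's theorem (see \cite{Gar02}) says that $\phi^{1/(d-1)}$ is concave on the interval where it is positive.
For $d=1$, the function $\phi$ is constant on that interval.
In either case $\phi$ is log-concave, with maximum $a:=\phi(0)>0$.
We set $q_G(\xi):=\pi/a$.

Each set $\{\phi>u\}$ is an interval, and the integral of $e^{-2\pi its}$ over a bounded interval has modulus at most $(\pi t)^{-1}$.
Integrating over $0<u<a$ gives $\abs{\widehat\mu(t\xi)}\le a/(\pi t)$.

For the other bound let $\psi(s):=ae^{-2as}$.
Both $\phi$ and $\psi$ have integral $1/2$ over $[0,\infty)$.
Since $\phi/\psi$ is log-concave and equals $1$ at the origin, the set $\{s\ge0:\phi(s)\ge\psi(s)\}$ is an interval with endpoints $0$ and some $s_0<\infty$.
Hence
\[
\int_0^\infty s(\phi-\psi)\dif s=\int_0^\infty(s-s_0)(\phi-\psi)\dif s\le0,
\]
and we conclude that
\[
\abs{1-\widehat\mu(t\xi)}\le4\pi t\int_0^\infty s\,\phi(s)\dif s\le4\pi t\int_0^\infty s\,\psi(s)\dif s=\frac{\pi t}{a}.
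\qedhere
\]
\end{proof}

\end{document}
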